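\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.15in]{geometry}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\RR}{\mathbb R}
\newcommand{\Sph}{\mathbb S^{d-1}}
\newcommand{\EE}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\cI}{\mathcal I}
\newcommand{\cS}{\mathcal S}
\newcommand{\cE}{\mathcal E}
\newcommand{\Wk}{\mathcal W^1_\kappa}
\newcommand{\fu}{\mathfrak u}
\newcommand{\jb}[1]{\langle #1\rangle}
\DeclareMathOperator{\Lip}{Lip}

\begin{document}
\title[Fermi pencil-beams by coupling]
{A coupling proof of the pencil-beam approximation of fractional Fokker--Planck}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Bal and Palacios estimated, in a 1-Wasserstein distance, the error made when a
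narrow beam governed by a fractional Fokker--Planck equation is replaced by a
fractional Fermi pencil-beam. We give a short proof, in which both models are
driven by the same jumps and compared through second moments. It removes a
restriction in dimension two, and it reaches the endpoint exponent when the
absorption is smooth enough. Two hypotheses of the original statement need a
correction, as we show by examples.
\end{abstract}

\maketitle

\section{Introduction}

A steady flow of photons or electrons through a scattering medium obeys the
stationary radiative transfer equation (sRTE). In tissue or in a turbulent
atmosphere, collisions are very frequent and most of them barely deflect the
particle. For kernels of Henyey--Greenstein type, this forward-peaked limit
produces a fractional diffusion in the direction of travel \cite{AS}.
Long-range interactions lead to similar operators \cite{GPR}.

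When the diffusion is weak, a collimated beam stays near its axis. One may then
flatten the sphere of directions and freeze the coefficients on the axis. The
outcome is the Fermi pencil-beam model, whose asymptotic derivation is given in
\cite{BL}. Bal and Palacios obtained error estimates for it in the local case
\cite{BP1} and in the fractional case \cite{BP2}, and applied them to laser
detection \cite{BP3}. The proof in \cite{BP2} is the only one we know for the
fractional case. It tests the pencil-beam against a solution of the backward
Fokker--Planck equation. This calls for subelliptic and H\"older regularity of
that solution, for weighted bounds on derivatives of the Fermi kernel, and for
a term-by-term comparison of two nonlocal operators, which is then run a second
time to improve the rate.

Our aim is to prove the main theorem of \cite{BP2} without any of these steps.
We drive a Fokker--Planck particle and a Fermi particle by the same random
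jumps, and we bound their distance by a martingale computation. The tools are
known. Coupling collisions through matched frames goes back to Tanaka \cite{T};
see \cite{FP} for a survey. Moving a variable collision rate into the size of
the deflection is a device used for the Boltzmann equation by Fournier and
Gu\'erin \cite{FG}. Jump processes represent radiative transfer with singular
kernels in \cite{GPR,GP}, and treating large jumps separately is standard for
L\'evy processes. What we add is their combination in the pencil-beam problem.

\subsection{Fractional Fokker--Planck equation (fFPE)}
Fix $d\ge2$ and $s\in(0,1)$, and let $0<\epsilon\le1$. Put $n=d-1$,
$Q=\RR^d\times\Sph$ and $N=(0,\dots,0,1)$. We identify $\RR^n$ with $N^\perp$
and write $x=(x',x^d)$. The equation is
\begin{equation}\label{fFP}
\theta\cdot\nabla_xu+\lambda(x)u=\epsilon^{2s}\sigma(x)\,\cI u+f\quad\text{in }Q,
\end{equation}
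with
\[
\cI u(\theta):=2^{2s}c_{n,s}\ \mathrm{p.v.}\!\int_{\Sph}
\frac{u(\theta')-u(\theta)}{|\theta'-\theta|^{n+2s}}\,d\theta'.
\]
The constant is fixed by
$c_{n,s}\int_{\RR^n}(1-\cos(\xi\cdot z))|z|^{-n-2s}dz=|\xi|^{2s}$. Since
$|\theta-\theta'|^2=2(1-\theta\cdot\theta')$, this is the operator of
\cite{BP2}. As there, the standing assumption is that
\begin{equation}\label{coeff}
\sigma,\lambda\text{ are Lipschitz},\qquad
0<\sigma_0\le\sigma\le\sigma_0^{-1},\qquad
0<\lambda_0\le\lambda\le\lambda_0^{-1}.
\end{equation}
A \emph{solution} is a function $u\in L^2(Q)$ that satisfies \eqref{fFP} when
tested against $C_c^\infty(Q)$. This class contains the weak solutions of
\cite{BP2}. Existence and uniqueness are part of Lemma \ref{lem:limit}.

\subsection{Fermi pencil-beam approximation}
Let $\cS(\theta)=(\theta_1,\dots,\theta_n)/(1+\theta_d)$ be the stereographic
projection and $\jb w=(1+|w|^2)^{1/2}$. Then
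$\cS^{-1}(w)=\jb w^{-2}(2w+(1-|w|^2)N)$, and
\begin{equation}\label{stereo}
d\theta=\frac{2^n\,dw}{\jb w^{2n}},\qquad
|\cS^{-1}(w)-N|=\frac{2|w|}{\jb w},\qquad
|\cS^{-1}(w)-N-2w|=\frac{2|w|^2}{\jb w}.
\end{equation}
Let $U(X',t,V)$, with $X',V\in\RR^n$, vanish for $t<0$ and solve for $t>0$ the
fractional Fermi equation
\begin{equation}\label{Fermi}
\partial_tU+V\cdot\nabla_{X'}U+\lambda(tN)U+\sigma(tN)(-\Delta_V)^sU=0,
\qquad U|_{t=0}=\delta(X')\delta(V).
\end{equation}
The pencil-beam is
\[
\fu(x,\theta):=(2\epsilon)^{-2n}\,
U\big((2\epsilon)^{-1}x',\,x^d,\,\epsilon^{-1}\cS(\theta)\big).
\]
The \emph{ballistic solution} $v$ is defined by
$\theta\cdot\nabla_xv+\lambda v=f$.

\subsection{1-Wasserstein distance}
Give $Q$ the metric $|x-\bar x|+|\theta-\bar\theta|$. For $\kappa\ge1$, let
$BL_{1,\kappa}$ consist of the functions on $Q$ with $|\psi|\le1$ and
$\Lip\psi\le\kappa$. For finite measures on $Q$, write
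$\jb{\mu,\psi}=\int\psi\,d\mu$ and
\[
\Wk(\mu_1,\mu_2):=\sup\{\jb{\mu_1-\mu_2,\psi}:\psi\in BL_{1,\kappa}\}.
\]
The source is an approximation of the point mass at $(0,N)$. We take
\begin{equation}\label{source}
0\le f\in L^1(Q)\cap L^2(Q),\qquad \delta:=\Wk(f,\delta_{(0,N)}).
\end{equation}

\subsection{Main results}
The error depends on the smoothness of $\lambda$ across the axis, which we
measure by an exponent $\gamma\in(0,2]$ such that
\begin{equation}\label{H}
|\lambda(tN+y)+\lambda(tN-y)-2\lambda(tN)|\le C|y|^\gamma,
\qquad t\ge0,\ y\in\RR^n.
\end{equation}
For $\gamma\le1$ this follows from \eqref{coeff}. For $\gamma>1$ it holds if
$\lambda\in C^{1,\gamma-1}(\RR^d)$. The constants implied by $\lesssim$ depend
only on $d,s,\sigma,\lambda$ and the exponents in the statement at hand.

\begin{theorem}\label{thm:main}
Assume \eqref{coeff} and \eqref{source}, and let $0<\epsilon\le1\le\kappa$.
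\begin{enumerate}
\item If \eqref{H} holds with $\gamma\ne2s$, then
\[
\Wk(u,\fu)\lesssim\min\{\epsilon^2\kappa,1\}^s+\epsilon^\gamma+\delta.
\]
\item If $\alpha\in(0,1]$ and $\alpha\ne2s$, then
\[
\Wk(v,\fu)\lesssim\min\{\epsilon\kappa,1\}^{\min\{\alpha,2s\}}+\delta.
\]
\item There is $\epsilon_0=\epsilon_0(d,s,\sigma,\lambda)>0$ such that
$\Wk(v,\fu)\gtrsim\min\{\epsilon\kappa,1\}$ for $\epsilon\le\epsilon_0$.
\end{enumerate}
Parts {\rm(2)} and {\rm(3)} also hold for the point source $f=\delta_{(0,N)}$.
\end{theorem}

The estimates of \cite[Theorem 1.1]{BP2}, where $\epsilon\ll1$, follow at once.

\begin{corollary}\label{cor:BP}
Let $d\ge2$, $s'\in(0,s)$, $\epsilon\le\epsilon_0$ and
$\delta\lesssim\epsilon^{2s'}\kappa^{s'}$. If $s'>1/2$, assume \eqref{H} with
$\gamma=2s'$. Then
\[
\Wk(u,\fu)\lesssim\epsilon^{2s'}\kappa^{s'},\qquad
\min\{\epsilon\kappa,1\}\lesssim\Wk(v,\fu)\lesssim(\epsilon\kappa)^{\min\{2s',1\}}.
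\]
For $s>1/2$ the last constant does not depend on $s'$.
\end{corollary}

\begin{proof}
Take $\gamma=2s'$. Take $\alpha=2s'$ if $s\le1/2$ and $\alpha=1$ otherwise, and
note that $\epsilon^{2s'}\kappa^{s'}\le(\epsilon\kappa)^{\min\{2s',1\}}$.
\end{proof}

The condition $s'>2s-1$, imposed in \cite{BP2} for $d=2$, has disappeared.
Moreover, Theorem \ref{thm:main} allows $s'=s$ in the first estimate whenever
\eqref{H} holds with some $\gamma>2s$, which is always so for $s<1/2$.

The hypotheses of Corollary \ref{cor:BP} differ from those printed in
\cite[Theorem 1.1]{BP2} in two places. In both, the printed version is false,
by the examples of Section \ref{sec:examples}.

\emph{The source.} The definition of $\delta$ in \cite{BP2} uses all continuous
test functions, and so needs a normalization. We use $BL_{1,\kappa}$, and we
take approximate identities to be nonnegative. The printed theorem allows
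$\delta\lesssim\epsilon^{2s}\kappa$, but the result on which it rests,
\cite[Theorem 4.3]{BP2}, assumes $\delta\lesssim\epsilon^2\kappa$. Our
condition is weaker than the latter in the nontrivial range
$\epsilon^2\kappa\le1$.

\emph{The absorption.} For $s'\le1/2$ we assume only \eqref{coeff}. For
$s'>1/2$, the proof of \cite[Lemma 4.1]{BP2} expands $\lambda$ to first order
with a remainder $O(\epsilon^{2s'})$, which \eqref{coeff} does not provide.
Condition \eqref{H} makes that assumption explicit, and its exponent cannot be
lowered. For $\lambda$ merely Lipschitz, Theorem \ref{thm:main} with $\gamma=1$
still gives the printed bound when $\epsilon\lesssim\epsilon^{2s'}\kappa^{s'}$,
for example at the beam scale $\kappa=\epsilon^{-1}$. Outside that range the
bound fails in general.

\medskip
The exponent in Theorem \ref{thm:main} has a simple origin. Deflections larger
than $\rho$ occur at a rate of order $\epsilon^{2s}\rho^{-2s}$, and we discard
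them at that cost. The others have variance
$q\approx\epsilon^{2s}\rho^{2-2s}$ per unit length. Both particles then stay
within $\sqrt q$ of the axis. They stay within $q$ of each other, because the
curvature of the sphere and the variation of $\sigma$ act only at second order.
The costs $\epsilon^{2s}\rho^{-2s}$ and $\kappa q$ balance at
$\rho=\kappa^{-1/2}$.

We write $\lesssim_t$ when the constant may also contain a fixed power of
$1+t$. Such factors are always integrated against $e^{-\lambda_0t}$. Sections
\ref{sec:FP} and \ref{sec:Fermi} express $u$ and $\fu$ through particles.
Section \ref{sec:approx} couples the particles and proves Theorem
\ref{thm:main}. Section \ref{sec:examples} contains the two examples, which are
not used in the proof. We rely on no result of \cite{BP2}.

\section{Radiative transfer with a cutoff and the fractional Fokker--Planck
equation}\label{sec:FP}

\subsection{Well-posedness of sRTE}
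Let $O_\theta$ be the rotation in the plane of $N$ and $\theta$ that takes $N$
to $\theta$, and set $O_{\pm N}=\pm I$. In operator norm,
\begin{equation}\label{frame}
\|O_\theta-I\|=|\theta-N|.
\end{equation}
Let $A_r\phi(\theta)$ be the mean of $\phi(O_\theta\cS^{-1}(w))$ over $|w|=r$.
This is the mean of $\phi$ over the directions at angle $2\arctan r$ from
$\theta$. Hence $A_r$ is symmetric and is a contraction on every $L^p(\Sph)$.
By the Funk--Hecke formula, it multiplies the spherical harmonics of each
degree by a number in $[-1,1]$. Define
\[
a:=\sigma^{1/(2s)},\qquad
\nu(dz):=\frac{\epsilon^{2s}c_{n,s}\,dz}{|z|^{n+2s}},\qquad
J_m:=\int_{\RR^n}(A_{a(x)|z|}-1)\,m(x,z)\,\nu(dz),
\]
where $m$ is a weight. The function $a$ is bounded, bounded below and
Lipschitz. Substituting $\theta'=O_\theta\cS^{-1}(a(x)z)$ in the definition of
$\cI$ and using \eqref{stereo}, we find
\[
\epsilon^{2s}\sigma\,\cI=J_{m_0},\qquad m_0(x,z):=\jb{a(x)z}^{2s-n}.
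\]
Thus $\sigma$ now sets the size of the deflections instead of their rate. If
$[m]:=\sup_x\int|m(x,z)|\,\nu(dz)$ is finite, then $J_m$ has norm at most
$2[m]$ on $L^p(Q)$.

\begin{lemma}\label{lem:RTE}
Let $m\ge0$, $[m]<\infty$ and $p\in\{1,2\}$. Then
$\theta\cdot\nabla_x+\lambda-J_m$ has an inverse $G_m$ on $L^p(Q)$, of norm at
most $\lambda_0^{-1}$.
\end{lemma}

\begin{proof}
Write the operator as $T-P$, with $T=\theta\cdot\nabla_x+\lambda+[m]$ and
$P=J_m+[m]$. Integration along lines gives $\|T^{-1}\|\le(\lambda_0+[m])^{-1}$.
At each $x$, $P$ is a combination of the identity and the $A_r$ with
nonnegative coefficients of total mass $[m]$, so $\|P\|\le[m]$. The inverse is
therefore
\begin{equation}\label{Neumann}
G_m=\sum_{k\ge0}(T^{-1}P)^kT^{-1},
\end{equation}
and the geometric series gives the bound.
\end{proof}

\subsection{Convergence of sRTE to fFPE}
For $\eta>0$, put $m_\eta:=m_0\mathbf 1_{|z|>\eta}$.

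\begin{lemma}\label{lem:limit}
For $f\in L^2(Q)$, equation \eqref{fFP} has a unique solution $u$, and
$G_{m_\eta}f\to u$ in $L^2(Q)$ as $\eta\to0$. Moreover,
$\|u\|_{L^1}\le\lambda_0^{-1}\|f\|_{L^1}$.
\end{lemma}

\begin{proof}
At each $x$, the operators $-J_{m_\eta}$ act on the spherical harmonics of a
given degree by nonnegative numbers. As $\eta\downarrow0$, these increase to
the corresponding number for $-J_{m_0}$. By dominated convergence,
\begin{equation}\label{strong}
J_{m_\eta}g\to J_{m_0}g\ \text{ in }L^2(Q)
\qquad\text{whenever }g,\ \cI g\in L^2(Q).
\end{equation}
Applied to test functions, this shows that every weak limit point of the
bounded family $G_{m_\eta}f$ is a solution.

Now let $u$ be any solution. Suppose first that $\theta\cdot\nabla_xu\in L^2$.
Then $\cI u\in L^2$ by the equation, and
$u-G_{m_\eta}f=G_{m_\eta}(J_{m_0}-J_{m_\eta})u\to0$ by \eqref{strong}.

In general, let $u^h=j_h*u$ be a mollification in $x$. Friedrichs' lemma
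\cite[Lemma 17.1.5]{H} states that, for $b$ Lipschitz and $g\in L^2(\RR^d)$,
the commutator $b\,\nabla(j_h*g)-j_h*(b\nabla g)$ has $L^2$ norm at most
$C\Lip(b)\|g\|_{L^2}$ and tends to $0$ in $L^2$. Divide \eqref{fFP} by
$\sigma$, so that the scattering term commutes with $j_h*$, and use this lemma
with $b=1/\sigma$ for each $\theta$. We find that $u^h$ solves \eqref{fFP} with
a source $f^h\to f$ in $L^2(Q)$. The first case applies to $u^h$, whence
\[
\limsup_{\eta\to0}\|u-G_{m_\eta}f\|_{L^2}
\le\|u-u^h\|_{L^2}+\lambda_0^{-1}\|f-f^h\|_{L^2}.
\]
Letting $h\to0$ proves convergence and uniqueness. The $L^1$ bound follows from
Lemma \ref{lem:RTE} and Fatou's lemma.
\end{proof}

\subsection{The Fokker--Planck particle}
From now on,
\[
\rho:=\kappa^{-1/2},\qquad q:=\int_{|z|\le\rho}|z|^2\,\nu(dz),\qquad
B_\eta:=\{\eta<|z|\le\rho\}.
\]
Up to constants depending on $d$ and $s$,
\begin{equation}\label{balance}
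\kappa q\approx\nu(|z|>\rho)\approx\epsilon^{2s}\kappa^s,
\qquad\text{and in particular }q\lesssim1.
\end{equation}
We take $\eta<\rho$ so small that $\int_{|z|\le\eta}|z|^2\nu(dz)\le q^2$. No
constant below depends on $\eta$.

Let $(t_i,z_i)$ be the points of a Poisson process on $(0,\infty)\times\RR^n$
with intensity $dt\,\nu(dz)$. In a bounded time interval, finitely many have
$z_i\in B_\eta$. The particle $(x_t,\theta_t)$ starts at $(x_0,\theta_0)\in Q$,
moves with $\dot x_t=\theta_t$, and changes direction only at those times:
\begin{equation}\label{jump}
\theta_{t_i}=O_{\theta_{t_i-}}\cS^{-1}\big(a(x_{t_i})z_i\big)
\qquad\text{if }z_i\in B_\eta.
\end{equation}
For $\psi\in BL_{1,\kappa}$, set
\[
\varphi_\eta(x_0,\theta_0):=\int_0^\infty
\EE\Big[e^{-\int_0^t\lambda(x_r)dr}\,\psi(x_t,\theta_t)\Big]dt.
\]

\begin{lemma}\label{lem:particle}
If $\psi\in BL_{1,\kappa}$ has compact support, then
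\[
\limsup_{\eta\to0}|\jb{u,\psi}-\jb{f,\varphi_\eta}|\lesssim\kappa q\,\|f\|_{L^1}.
\]
\end{lemma}

\begin{proof}
Let $m=\mathbf 1_{B_\eta}$, with $T$ and $P$ as in Lemma \ref{lem:RTE}.
Conditioning on the first jump gives
$\varphi_\eta=(T^{-1})^*(\psi+P\varphi_\eta)$. Since $P$ is symmetric,
iterating this identity produces the transpose of \eqref{Neumann}. Hence
$\jb{f,\varphi_\eta}=\jb{G_mf,\psi}$.

We have $m_0=1+O(|z|^2)$ for $|z|\le1$, and
$m_0\,\nu(dz)\lesssim\epsilon^{2s}|z|^{-2n}dz$ for $|z|>1$. So
\[
[m_\eta-m]\lesssim q+\nu(|z|>\rho)+\epsilon^{2s}\lesssim\kappa q.
\]
Consequently $G_{m_\eta}-G_m=G_mJ_{m_\eta-m}G_{m_\eta}$ has norm
$\lesssim\kappa q$ on $L^1(Q)$. Lemma \ref{lem:limit} finishes the proof.
\end{proof}

\section{Analysis of the fractional Fermi equation}\label{sec:Fermi}

\subsection{The Fermi particle}
Let $Z$ be the symmetric $2s$-stable process whose jumps are the same points
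$(t_i,z_i)$. For a bounded radial set $B$, let $Z^B$ be the part of $Z$ made of
the jumps in $B$. We use three textbook facts \cite{Ap,Sa}.
\begin{itemize}
\item[(a)] If $H$ is a bounded predictable matrix process, then
$\int_0^tH_r\,dZ^B_r$ has mean zero, and
\[
\EE\Big|\int_0^tH_r\,dZ^B_r\Big|^2
\le\int_B|z|^2\nu(dz)\int_0^t\EE\|H_r\|^2dr.
\]
For $B=B_\eta$ the integral is the finite sum of the $H_{t_i}z_i$ over
$t_i\le t$ with $z_i\in B_\eta$.
\item[(b)] If $h$ is deterministic and continuous, then
$\EE\exp(\mathrm i\int_0^th_r\cdot dZ_r)
=\exp(-\epsilon^{2s}\int_0^t|h_r|^{2s}dr)$.
\item[(c)] A vector $\Xi$ with characteristic function $e^{-|\xi|^{2s}}$ has a
positive density, and $\PP(|\Xi|>r)\lesssim r^{-2s}$.
\end{itemize}
Define
\[
W_t:=\int_0^ta(rN)\,dZ_r,\qquad Y_t:=2\int_0^tW_r\,dr,\qquad
\Lambda(t):=e^{-\int_0^t\lambda(rN)dr}.
\]

\begin{lemma}\label{lem:Fermi}
For every bounded continuous $\psi$,
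\begin{equation}\label{rep}
\jb{\fu,\psi}=\int_0^\infty\Lambda(t)\,
\EE\Big[\jb{W_t}^{-2n}\,\psi\big(tN+Y_t,\cS^{-1}(W_t)\big)\Big]dt.
\end{equation}
\end{lemma}

\begin{proof}
The Fourier transform in $(X',V)$ turns \eqref{Fermi} into
\[
\big(\partial_t-\xi\cdot\nabla_\zeta+\lambda(tN)+\sigma(tN)|\zeta|^{2s}\big)
\widehat U=0,\qquad \widehat U|_{t=0}=1.
\]
Integrating along characteristics,
\[
\widehat U(\xi,t,\zeta)=\Lambda(t)
\exp\Big(-\int_0^t\sigma(rN)\,|\zeta+(t-r)\xi|^{2s}dr\Big).
\]
Since $Y_t=2\int_0^t(t-r)a(rN)\,dZ_r$, fact (b) shows that
$U(\cdot,t,\cdot)/\Lambda(t)$ is the law of $(Y_t/(2\epsilon),W_t/\epsilon)$.
Finally, $\fu\,dx\,d\theta=\jb{\epsilon V}^{-2n}U\,dX'dt\,dV$ by
\eqref{stereo}.
\end{proof}

\subsection{Moment bounds}

\begin{lemma}\label{lem:moments}
For $h>0$ and $\gamma>0$ with $\gamma\ne2s$,
\[
\EE\big[\min\{h(|Y_t|+|W_t|),1\}^\gamma\big]
\lesssim_t\min\{\epsilon h,1\}^{\min\{\gamma,2s\}}.
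\]
\end{lemma}

\begin{proof}
By (b), each of $Y_t$ and $W_t$ has the law of $\Xi$ times a factor
$\lesssim_t\epsilon$. So $\PP(|Y_t|+|W_t|>r)\lesssim_t(\epsilon/r)^{2s}$ by
(c), and the expectation is
$\lesssim_t\int_0^1\min\{\epsilon h/r,1\}^{2s}r^{\gamma-1}dr$. Split this
integral at $r=\min\{\epsilon h,1\}$.
\end{proof}

Let $(y_t,w_t)$ be defined like $(Y_t,W_t)$, with $Z^{\{|z|\le\rho\}}$ in place
of $Z$. The two pairs agree until the first jump larger than $\rho$. By (a) and
\eqref{balance},
\begin{equation}\label{trunc}
\EE\big(|y_t|^2+|w_t|^2\big)\lesssim_tq,\qquad
\PP\big((y_r,w_r)\ne(Y_r,W_r)\text{ for some }r\le t\big)\lesssim_t\kappa q.
\end{equation}

\section{Approximation analysis for narrow beams}\label{sec:approx}

\subsection{Fractional Fermi pencil-beam approximation}
Let $e_t:=|x_t-tN|+|\theta_t-N|$. In particular, $e_0$ is the distance from the
starting point to $(0,N)$. The following estimate is the core of the proof.

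\begin{lemma}[Coupling]\label{lem:coupling}
We have
$\EE\big(|x_t-tN-y_t|+|\theta_t-\cS^{-1}(w_t)|\big)\lesssim_te_0+q$.
\end{lemma}

\begin{proof}
By \eqref{stereo}, the jump \eqref{jump} changes the direction by
$2a(x_{t_i})O_{\theta_{t_i-}}z_i+O(|z_i|^2)$. The sum of these $|z_i|^2$ up to
time $t$ has mean at most $qt$. Therefore
\[
\theta_t=\theta_0+2M_t+R_t,\qquad
M_t:=\int_0^ta(x_r)O_{\theta_{r-}}\,dZ^{B_\eta}_r,\qquad
\EE|R_t|\lesssim_tq.
\]
Since $\theta_t$ and $\theta_0$ are unit vectors and $\EE M_t=0$,
\[
\EE|\theta_t-\theta_0|^2=-2\theta_0\cdot\EE(\theta_t-\theta_0)
=-2\theta_0\cdot\EE R_t\lesssim_tq.
\]
As $x_t-tN=x_0+\int_0^t(\theta_r-N)dr$, this gives
$\EE e_t^2\lesssim_te_0^2+q$. Next,
\[
M_t-w_t=\int_0^t\big(a(x_r)O_{\theta_{r-}}-a(rN)I\big)\,dZ^{B_\eta}_r
-\int_0^ta(rN)\,dZ^{\{|z|\le\eta\}}_r.
\]
The first integrand has norm $\lesssim e_{r-}$, by \eqref{frame} and the
Lipschitz continuity of $a$. Fact (a) and the choice of $\eta$ yield
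\[
\EE|M_t-w_t|^2\lesssim_tq(e_0^2+q)+q^2\lesssim(e_0+q)^2.
\]
Hence $\EE|\theta_t-N-2w_t|\lesssim_te_0+q$. Integrating in time bounds
$x_t-tN-y_t$. The bound for the direction follows because
$\EE|\cS^{-1}(w_t)-N-2w_t|\le2\EE|w_t|^2\lesssim_tq$.
\end{proof}

It remains to freeze the absorption on the axis. The leading error of this step
is
\[
\cE(\psi):=\int_0^\infty\Lambda(t)\,\psi(tN,N)\int_0^t\beta(r)\,dr\,dt,
\qquad \beta(t):=\EE\lambda(tN+Y_t)-\lambda(tN).
\]

\begin{lemma}\label{lem:pointwise}
For $\psi\in BL_{1,\kappa}$ and $(x_0,\theta_0)\in Q$,
\[
|\varphi_\eta(x_0,\theta_0)-\jb{\fu,\psi}+\cE(\psi)|
\lesssim\kappa q+\min\{\kappa e_0,1\}.
\]
\end{lemma}

\begin{proof}
All three terms on the left are bounded, so it is enough to obtain the bound
$\kappa(q+e_0)$. Put
\[
\psi_t:=\psi\big(tN+y_t,\cS^{-1}(w_t)\big),\qquad
D_t:=\int_0^t\big(\lambda(rN+y_r)-\lambda(rN)\big)dr.
\]
By \eqref{stereo} and \eqref{trunc},
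\begin{equation}\label{second}
\EE D_t^2\lesssim_tq,\qquad
\EE|\psi_t-\psi(tN,N)|^2\lesssim_t\kappa^2q,\qquad
\EE\big(1-\jb{w_t}^{-2n}\big)\lesssim_tq.
\end{equation}
Write $\simeq$ for equality up to an error
$\lesssim_te^{-\lambda_0t}\kappa(q+e_0)$. Then
\begin{align*}
&\EE\Big[e^{-\int_0^t\lambda(x_r)dr}\psi(x_t,\theta_t)\Big]\\
&\qquad\simeq\Lambda(t)\,\EE\big[e^{-D_t}\psi_t\big]\\
&\qquad\simeq\Lambda(t)\,\EE\big[\psi_t-D_t\psi_t\big]\\
&\qquad\simeq\Lambda(t)\,\EE\big[\jb{w_t}^{-2n}\psi_t-D_t\,\psi(tN,N)\big]\\
&\qquad\simeq\Lambda(t)\,
\EE\Big[\jb{W_t}^{-2n}\psi\big(tN+Y_t,\cS^{-1}(W_t)\big)\Big]
-\Lambda(t)\,\psi(tN,N)\int_0^t\beta(r)\,dr.
\end{align*}
For the first two steps, note that every integral of $\lambda$ over $[0,t]$
lies in $[\lambda_0t,\infty)$, where the derivatives of $r\mapsto e^{-r}$ are
bounded by $e^{-\lambda_0t}$. The first step is then Lemma \ref{lem:coupling},
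and the second is Taylor's formula with the bound on $\EE D_t^2$. The third
follows from \eqref{second} and the Cauchy--Schwarz inequality. The fourth
replaces $(y,w)$ by $(Y,W)$ in a random variable of size $\lesssim_t1$, which
\eqref{trunc} permits. Now integrate in $t$ and use \eqref{rep}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}, part (1)]
The functions $\pm1$ and $(x_0,\theta_0)\mapsto\min\{\kappa e_0,1\}$ belong to
$BL_{1,\kappa}$. Thus
\[
\big|\|f\|_{L^1}-1\big|\le\delta,\qquad \jb{f,\min\{\kappa e_0,1\}}\le\delta.
\]
If $\epsilon^2\kappa>1$, the claim follows from
$\|u\|_{L^1}+\|\fu\|_{L^1}\lesssim1+\delta$. Otherwise $\kappa q\lesssim1$.
Integrating Lemma \ref{lem:pointwise} against $f$, and using Lemma
\ref{lem:particle} and \eqref{balance}, we get
\begin{equation}\label{expansion}
|\jb{u-\fu,\psi}+\cE(\psi)|\lesssim\epsilon^{2s}\kappa^s+\delta
\end{equation}
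for compactly supported $\psi\in BL_{1,\kappa}$. For any other
$\psi\in BL_{1,\kappa}$, apply this to $\frac12(1-|x|/r)_+\psi$ and let
$r\to\infty$.

The vectors $Y_t$ and $-Y_t$ have the same law. So \eqref{H}, the boundedness
of $\lambda$ and Lemma \ref{lem:moments} give
\[
|\beta(t)|
=\tfrac12\big|\EE[\lambda(tN+Y_t)+\lambda(tN-Y_t)-2\lambda(tN)]\big|
\lesssim_t\epsilon^{\min\{\gamma,2s\}}.
\]
Hence $|\cE(\psi)|\lesssim\epsilon^\gamma+\epsilon^{2s}$, and the claim follows
from \eqref{expansion}.
\end{proof}

\subsection{Ballistic approximation}
Here $f$ may be any finite nonnegative measure. Integration along lines gives
$\jb{v,\psi}=\jb{f,\varphi}$, where
\begin{equation}\label{ballistic}
\varphi(x,\theta):=\int_0^\infty
e^{-\int_0^t\lambda(x+r\theta)dr}\,\psi(x+t\theta,\theta)\,dt.
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm:main}, parts (2) and (3)]
\emph{Upper bound.} For $\psi\in BL_{1,\kappa}$, formula \eqref{ballistic}
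shows that $|\varphi|\lesssim1$ and $\Lip\varphi\lesssim\kappa$. Thus
$|\jb{v,\psi}-\varphi(0,N)|\lesssim\delta$. By \eqref{rep}, \eqref{stereo} and
the inequality $1-\jb w^{-2n}\lesssim\min\{|w|,1\}$,
\[
|\varphi(0,N)-\jb{\fu,\psi}|\lesssim\int_0^\infty\Lambda(t)\,
\EE\min\{\kappa(|Y_t|+|W_t|),1\}\,dt.
\]
Raising the minimum to the power $\alpha\le1$ can only increase it. Lemma
\ref{lem:moments} now gives part (2).

\emph{Lower bound.} We use that scattering empties the center of the beam,
which free transport from a nonnegative source cannot do. Fix a nonzero
$\chi\in C_c^\infty(0,\infty)$ with $\chi\ge0$, and let
\[
\varphi(x,\theta):=\chi(x^d)\big(1-\epsilon^{-1}|\theta-N|\big)_+,\qquad
\psi:=-\theta\cdot\nabla_x\varphi+\lambda\varphi.
\]
Then \eqref{ballistic} holds, so $\jb{v,\psi}=\jb{f,\varphi}\ge0$. The law of
$(Y_t,W_t)/\epsilon$ does not depend on $\epsilon$. By \eqref{rep},
\eqref{stereo} and dominated convergence,
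\[
\lim_{\epsilon\to0}\jb{\fu,\psi}
=-\int_0^\infty(\Lambda\chi)'(t)\,F(t)\,dt=\int_0^\infty\Lambda\chi\,dF,
\qquad F(t):=\EE\big(1-2|W_t|/\epsilon\big)_+.
\]
The vector $W_t/\epsilon$ has the law of
$(\int_0^t\sigma(rN)dr)^{1/(2s)}\,\Xi$. So $F$ is strictly decreasing by (c),
and the limit is negative. Therefore $\jb{v-\fu,\psi}\gtrsim1$ for
$\epsilon\le\epsilon_0$, where $\epsilon_0$ depends on neither $f$ nor
$\kappa$. Finally, $|\psi|\lesssim1$ and $\Lip\psi\lesssim\epsilon^{-1}$, so
$c\min\{\epsilon\kappa,1\}\psi\in BL_{1,\kappa}$ for a fixed $c>0$. This proves
part (3).
\end{proof}

\section{Necessity of the corrected hypotheses}\label{sec:examples}

\subsection{Smoothness of the absorption}
Let $s>1/2$ and $1\le\gamma<2s$. The coefficients $\sigma=1$ and
$\lambda(x)=2-e^{-|x'|^\gamma}$ satisfy \eqref{coeff} and \eqref{H}. By
concavity of $r\mapsto1-e^{-r}$,
\[
\beta(t)=\EE\big(1-e^{-|Y_t|^\gamma}\big)
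\ge\epsilon^\gamma\,\EE\big(1-e^{-|Y_t/\epsilon|^\gamma}\big).
\]
The last expectation is positive for $t>0$ and independent of $\epsilon$, so
$\cE(1)\gtrsim\epsilon^\gamma$. Take any source with $\delta\le\epsilon^2$.
Since $\mathcal W^1_1\le\Wk$, we may use \eqref{expansion} with $\kappa=1$ and
$\psi=1$. For small $\epsilon$ and every $\kappa\ge1$, it gives
\[
\Wk(u,\fu)\ge|\jb{u-\fu,1}|\ge\cE(1)-C\epsilon^{2s}\gtrsim\epsilon^\gamma.
\]
Thus the term $\epsilon^\gamma$ in Theorem \ref{thm:main} is sharp. In
particular, for $s'>1/2$ and $\kappa=1$, the bound
$\epsilon^{2s'}\kappa^{s'}$ fails under \eqref{coeff} alone, and also under
\eqref{H} with any $\gamma<2s'$.

\subsection{Concentration of the source}
Let $\sigma=\lambda=1$ and $s'\in(0,s)$. Choose $\tau\in(0,2s)$ so close to
$2s$ that $2s-\tau<(2-\tau)s'$, and put $\kappa=\epsilon^{-\tau}$. Let $f\ge0$
be smooth, of mass $1+\epsilon^{2s}\kappa$, and supported within distance
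$\epsilon^2$ of $(0,N)$. Then $\delta\lesssim\epsilon^{2s}\kappa\to0$. Testing
\eqref{fFP} with cutoffs in $x$ gives $\jb{u,1}=\|f\|_{L^1}$, while
$\jb{\fu,1}\le1$ by \eqref{rep}. Hence
\[
\Wk(u,\fu)\ge\epsilon^{2s-\tau}\gg\epsilon^{(2-\tau)s'}
=\epsilon^{2s'}\kappa^{s'}\qquad\text{as }\epsilon\to0,
\]
so the condition $\delta\lesssim\epsilon^{2s}\kappa$ is not sufficient.

\begin{thebibliography}{99}

\bibitem{AS} R. Alonso and W. Sun,
\emph{The radiative transfer equation in the forward-peaked regime},
Comm. Math. Phys. \textbf{338} (2015), 1233--1286.

\bibitem{Ap} D. Applebaum,
\emph{L\'evy Processes and Stochastic Calculus}, 2nd ed.,
Cambridge University Press, 2009.

\bibitem{BP1} G. Bal and B. Palacios,
\emph{Pencil-beam approximation of stationary Fokker--Planck},
arXiv:1910.12150.

\bibitem{BP2} G. Bal and B. Palacios,
\emph{Pencil-beam approximation of fractional Fokker--Planck},
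arXiv:2012.01906. Our numbering and comments refer to the arXiv version of
December 2020.

\bibitem{BP3} G. Bal and B. Palacios,
\emph{Fermi pencil beams and off-axis laser detection}, arXiv:2109.14023.

\bibitem{BL} C. B\"orgers and E. W. Larsen,
\emph{Asymptotic derivation of the Fermi pencil-beam approximation},
Nucl. Sci. Eng. \textbf{123} (1996), 343--357.

\bibitem{FG} N. Fournier and H. Gu\'erin,
\emph{On the uniqueness for the spatially homogeneous Boltzmann equation with a
strong angular singularity}, arXiv:0710.2460.

\bibitem{FP} N. Fournier and B. Perthame,
\emph{Monge--Kantorovich distance for PDEs: the coupling method},
arXiv:1903.11349.

\bibitem{GP} C. Gomez and O. Pinaud,
\emph{A Monte Carlo method for 3D radiative transfer equations with
multifractional singular kernels}, arXiv:2210.04956.

\bibitem{GPR} C. Gomez, O. Pinaud and L. Ryzhik,
\emph{Radiative transfer with long-range interactions: regularity and
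asymptotics}, arXiv:1511.01943.

\bibitem{H} L. H\"ormander,
\emph{The Analysis of Linear Partial Differential Operators III},
Springer, 1985.

\bibitem{Sa} K. Sato,
\emph{L\'evy Processes and Infinitely Divisible Distributions},
Cambridge University Press, 1999.

\bibitem{T} H. Tanaka,
\emph{Probabilistic treatment of the Boltzmann equation of Maxwellian
molecules}, Z. Wahrsch. Verw. Gebiete \textbf{46} (1978), 67--105.

\end{thebibliography}
\end{document}
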